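\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathcal Q}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title[Continuity of radial multipliers]{On the continuity of radial Fourier multipliers in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fefferman \cite{F71} used Besicovitch's construction to show that the indicator function of a disc is not a Fourier multiplier of $L^p(\R^2)$ when $p\ne2$. De la Salle \cite{dlS} asked whether every radial multiplier of $L^p$, $p\neq 2$, must have a continuous symbol. We show that in the plane the answer is no: a symbol which oscillates like $\exp(i\log\log(1/|1-|\xi||))$ near the unit circle is a multiplier for $4/3\le p\le4$. This range of $p$ is the largest possible, and for $p=4$ so is the rate of oscillation.
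\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

A bounded function $m$ on $\R^n$ is called a \emph{Fourier multiplier of} $L^p$ if the operator $m(D)f=(m\widehat f\,)^\vee$ is bounded on $L^p(\R^n)$, and it is called \emph{radial} if it depends only on $|\xi|$. When $p<2n/(n+1)$, the Fourier transform of a radial $L^p$ function is continuous away from the origin, and hence so is every radial multiplier of $L^p$ or $L^{p'}$. In the plane this leaves the range $4/3\le p\le4$. There the Bochner--Riesz symbols $(1-|\xi|^2)_+^\lambda$ are multipliers for all $\lambda>0$ by Carleson--Sj\"olin \cite{CS} (see also \cite{F73}, \cite{C77}), while for $\lambda=0$ and $p\neq2$ they are not, by Fefferman \cite{F71}. Logarithmic refinements were obtained by C\'ordoba \cite{C79} and Seeger \cite{Se}. We refer to \cite{HNS} for the general theory of radial multipliers, and to \cite[Ch.\,IX--X]{St} for background.

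It is natural to ask whether Fefferman's theorem is an instance of a general rule: \emph{must a radial multiplier of $L^p$, $p\ne2$, be continuous away from the origin?} This question was raised by de la Salle \cite{dlS}, in connection with approximation properties of the noncommutative $L^p$ spaces of $\mathrm{SL}_n(\mathbb Z)$ (cf. \cite{LdlS}). Using Kakeya-type sets, he showed that the primitive of such a symbol is smooth in the sense of Zygmund, and he found necessary conditions of logarithmic Besov type; see also Fern\'andez-Delgado and de la Salle \cite{FdlS}. These conditions exclude jumps, but they fall short of continuity, and to our knowledge the question has remained open. In this paper we settle it in the plane.\\[-.5em]

\noindent\textbf{Theorem A}. \emph{There is a bounded function $m$ on $(0,\infty)$, not almost everywhere equal to a continuous function on any interval, such that $m(|\xi|)$ is a Fourier multiplier of $L^p(\R^2)$ for all $4/3\le p\le4$.}\\[-.5em]

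By the observation above, no other exponent $p$ can occur. The function $m$ is assembled from explicit symbols with one singular circle, and for these we find the critical speed of oscillation. Fix $\eta_0\in C_c^\infty(-\frac14,\frac14)$, equal to $1$ near $0$, and set
\[
\Psi_\alpha(s)=\eta_0(s)\exp\Big(i\Big(\log\log\frac1{|s|}\Big)^{\alpha}\Big),\qquad \alpha>0 .
\]

\noindent\textbf{Theorem B}. \emph{$(i)$ If $\alpha\le1$, then $\Psi_\alpha(|\xi|-1)$ is a Fourier multiplier of $L^p(\R^2)$ for all $4/3\le p\le4$.}

\noindent\emph{$(ii)$ If $\alpha>1$, then $\Psi_\alpha(|\xi|-1)$ is not a Fourier multiplier of $L^4(\R^2)$.}\\[-.5em]

Both parts are cases of general statements. If $\eps_n$ denotes the oscillation of a bounded symbol at distance about $2^{-n}$ from the circle, both sides included, then the condition for boundedness on $L^4$ is
\[
\sum_{n\ge N}\eps_n^{4/3}\lesssim N^{-1/3}\qquad (N\geq1).
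\]
It is sufficient when $\eps_n$ is measured in a smooth norm (Theorem \ref{thm:suff}), and necessary when $\eps_n$ is measured against test functions (Theorem \ref{thm:nec}). The point is that it allows $\sum\eps_n=\infty$.

Our approach has points of contact with the analysis of Besicovitch sets by Chen, Yan and Zhong \cite{CYZ}, which builds on Keich \cite{K}. That analysis has two elements. The first is the band structure of the Perron tree: a compression by the factor $M$ is achieved in $M$ bands, each of which uses one dyadic scale and carries an equal share of the measure. The second is an iteration over generations with rapidly growing parameters, in which each generation looks solid at the scale of the previous one, so that the losses can be summed. The first element motivates the heuristic count of scales below, and the second resembles our summation over generations. No theorem of \cite{CYZ} is needed for this.

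A Perron tree with $M$ bands detects the oscillation $\eps_n$ at one scale $n\approx M$, and magnifies it by $M^{1/4}$ in $L^4$. A discontinuous symbol may, however, spread a unit of oscillation evenly over $M$ scales. To detect this, one would need full compression for tubes of $M$ different lengths at once. Proposition \ref{prop:bands} shows that this is impossible: the $M$ lengths draw on a single supply of $O(M)$ scales, and each scale serves only one length. On average, therefore, the logarithm disappears. This handles one generation of the symbol. Since the symbol has size $1$ in infinitely many generations, we then have to add these with no loss at all, which we do by finding quantities that decrease from each generation to the next.

Several of the tools are borrowed. The $L^4$ orthogonality on a thin annulus is due to Fefferman \cite{F73} and C\'ordoba \cite{C77}. The bound for a single generation is close to Seeger's vector-valued endpoint estimates \cite{Se}, and should be regarded as a variant of them; the symbols treated there tend to zero at the circle. Our computation of it resembles the identity of Ozawa--Tsutsumi \cite{OT}. The telescoping of positive quadrilinear forms comes from Kova\v c \cite{Ko} and Durcik \cite{D}, and the summation imitates the proofs of martingale square function inequalities \cite{B}. The main new step is the summation over generations without decay, in Propositions \ref{prop:one}, \ref{prop:forward} and \ref{prop:reverse}.

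Section \ref{sec:prelim} contains notation and three preliminary lemmas. The symbols of one generation are studied in Section \ref{sec:one}, and the generations are added in Section \ref{sec:sum}. Theorem A and Theorem B\,$(i)$ are proved in Section \ref{sec:suff}, and Theorem B\,$(ii)$ in Section \ref{sec:nec}.

\section{Notation and Preliminaries}\label{sec:prelim}

We write $\widehat f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}dx$ and call the support of $\widehat f$ the \emph{spectrum} of $f$. The norm of $m(D)$ on $L^p(\R^2)$ is denoted by $\|m\|_{M_p}$, and $\mathcal S_0$ denotes the Schwartz functions on $\R^2$ with spectrum in $\{|\xi|\le3\}$. The Poisson kernel on $\R$ is
\[
P_T(t)=\frac1\pi\,\frac{T}{T^2+t^2},\qquad \widehat{P_T}(v)=e^{-2\pi T|v|}.
\]
Fix a real function $\gamma\in C_c^\infty(\R)$ with $\gamma(s)=\sqrt{1-s^2}$ for $|s|\le\frac12$ and $\gamma''\le-1$ on $[-10,10]$. Set
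\[
d(\xi)=\xi_2-\gamma(\xi_1),\qquad U_t=e^{2\pi it\,d(D)}.
\]
All derivatives of $d$ of positive order are bounded. Implicit constants depend only on $\gamma$ and on fixed cutoff functions.

\begin{definition}[oscillation]\label{def:osc}
Let $\Psi\in C^\infty(\R\setminus\{0\})$, $K\ge1$, and $I_n=\{2^{-n-1}\le|s|\le2^{-n+1}\}$. Define
\begin{align*}
\eps_n^K(\Psi)&=\sup_{s,s'\in I_n}|\Psi(s)-\Psi(s')|+\sum_{k=1}^K\sup_{s\in I_n}|s^k\Psi^{(k)}(s)|,\\
[\Psi]_K&=\sup|\Psi|+\sup_{N\ge1}N^{1/4}\Big(\sum_{n\ge N}\eps^K_n(\Psi)^{4/3}\Big)^{3/4}.
\end{align*}
\end{definition}

Since $I_n$ has two components, $\eps_n^K$ also compares the two sides of the origin. If $\Psi$ is bounded and $\eps_n^K(\Psi)\lesssim1/n$, then $[\Psi]_K<\infty$.

Let $M_1$ be an integer larger than a suitable absolute constant, and put
\[
M_{i+1}=32M_i,\qquad b_i=2^{-M_i},\qquad\text{so that } b_{i+1}=b_i^{32}.
\]
The estimates below are uniform in $M_1$. Set
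\[
e_i(u)=(1-|u_1|/b_i)_+^2\,(1-|u_2|/b_i)_+^2,\qquad w_i=e_i^\vee,\qquad E_ig=w_i*g .
\]
Then $1\ge e_1\ge e_2\ge\dots\ge0$. From $\int(1-|u|)_+^2e^{iux}du=4(x-\sin x)/x^3$ we see that $w_i$ is a probability density comparable to $P_{1/b_i}\otimes P_{1/b_i}$. Hence, for $g\ge0$,
\begin{align}
E_kE_ig&\approx E_kg\qquad (i\le k),\label{eq:EE}\\
E_ig(x+t)&\lesssim(1+b_i|t|)^4E_ig(x).\label{eq:shift}
\end{align}
The one-dimensional maximal theorem, applied in each variable, gives
\begin{equation}\label{eq:max}
\|g^*\|_2\lesssim\|g\|_2,\qquad\text{where } g^*=\sup_iE_i|g|.
\end{equation}

\begin{lemma}[local Plancherel inequality]\label{lem:local}
Let $m$ be a smooth function on $\R^2$ with values in $\mathbb C^N$, and let $f\in\mathcal S_0$. Then, pointwise and uniformly in $N$,
\[
E_i|m(D)f|^2\lesssim\Big(\sum_{\beta\in\{0,1\}^2}b_i^{|\beta|}\|\partial^\beta m\|_\infty\Big)^2E_i|f|^2 .
\]
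\end{lemma}

\begin{proof}
By translation it is enough to work at the origin. Let $v_l(x)=1+2\pi\sqrt{-1}\,b_ix_l$, so that $w_i\approx b_i^2|v_1v_2|^{-2}$, and write $f=v_1v_2g$. Multiplication by $v_l$ acts on Fourier transforms as $1-b_i\partial_l$. The Leibniz rule therefore gives
\[
\frac{m(D)f}{v_1v_2}=\sum_{\beta\in\{0,1\}^2}b_i^{|\beta|}\,v_1^{-\beta_1}v_2^{-\beta_2}\,(\partial^\beta m)(D)g .
\]
As $|v_l|\ge1$, the lemma follows on taking $L^2$ norms.
\end{proof}

\begin{definition}[the quadrilinear form]
For $f\in\mathcal S_0$ and $u,t\in\R^2$, let
\[
A_f(u,t)=\big(f\,\overline{f(\cdot+t)}\big)^\wedge(u)=\int\widehat f(\xi+u)\overline{\widehat f(\xi)}\,e^{-2\pi it\cdot\xi}d\xi .
\]
For bounded functions $\phi,\chi$ on $\R^2$, let
\[
\Q_f(\phi,\chi)=\iiint\widehat f(\xi+u)\widehat f(\xi+v)\,\overline{\widehat f(\xi)\widehat f(\xi+u+v)}\;\phi(u)\chi(v)\,d\xi\,du\,dv .
\]
We call $\phi$ \emph{admissible} if $\phi\ge0$ and $\phi$ is the Fourier transform of an even probability measure.
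\end{definition}

The form $\Q_f$ is symmetric in $\phi$ and $\chi$, and $\Q_f(1,1)=\|f\|_4^4$. For every even finite measure $\nu$, expanding the square shows that
\begin{equation}\label{eq:QA}
\Q_f(\phi,\widehat\nu)=\iint\phi(u)\,|A_f(u,t)|^2\,du\,d\nu(t).
\end{equation}
Thus $\Q_f(\phi,\chi)\ge0$ whenever one argument is nonnegative and the other is admissible. Since $\int|A_f(u,t)|^2du\le\|f\|_4^4$, we also have $\Q_f(\phi,\chi)\le\|f\|_4^4$ when both are admissible. The functions $1$, $e_i$ and
\[
p_l(v)=e^{-2\pi2^l|v_1|}\qquad(l\ge0)
\]
are admissible, the last one corresponding to the measure $P_{2^l}(z)\,dz\otimes\delta_0$.

\begin{lemma}[telescoping]\label{lem:tel}
Let $\chi_1\ge\chi_2\ge\cdots$ be admissible. Then
\begin{equation}\label{eq:tel}
\Q_f(e_i-e_{i+1},\chi_i)\le\Q_f(e_i,\chi_i)-\Q_f(e_{i+1},\chi_{i+1}),
\end{equation}
and consequently $\sum_i\Q_f(e_i-e_{i+1},\chi_i)\le\|f\|_4^4$.
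\end{lemma}

\begin{proof}
The right side of \eqref{eq:tel} exceeds the left side by $\Q_f(e_{i+1},\chi_i-\chi_{i+1})$, which is nonnegative.
\end{proof}

The last lemma lets us treat $\gamma$ as if it were a parabola.

\begin{lemma}[change of phase]\label{lem:phase}
Let $c$ be continuous and supported in $[-3,3]$, and let $g$ be a smooth real function with $|g'|\approx1$ on $[-4,4]$. If $T>0$ and $T'=\max(T,1)$, then
\[
\int\Big|\int c(s)e^{-2\pi itg(s)}ds\Big|^2P_T(t)\,dt\lesssim\int|\widehat c(t)|^2P_{T'}(t)\,dt .
\]
\end{lemma}

\begin{proof}
Put $\|h\|_{(T)}^2=\int\big(T^2|h|^2+(2\pi)^{-2}|h'|^2\big)=\int(T^2+t^2)|\widehat h|^2$. By duality, every finite measure $\mu$ on $\R$ satisfies
\begin{equation}\label{eq:dual}
\int|\widehat\mu|^2P_T=\frac T\pi\,\sup_{\|h\|_{(T)}\le1}\Big|\int h\,d\mu\Big|^2 .
\end{equation}
Taking $\mu$ to be a point mass gives $\|h\|_\infty^2\le\pi T^{-1}\|h\|_{(T)}^2$.

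Fix $\eta\in C_c^\infty(-4,4)$ equal to $1$ on $[-3,3]$. If $\|h\|_{(T)}\le1$, then
\[
\|\eta\cdot(h\circ g)\|_{(T')}^2\lesssim T'/T .
\]
For $T\ge1$ this is a change of variables. For $T<1$ the left side is $\lesssim\|h\|_\infty^2+\|h'\|_2^2\lesssim1/T$. Now apply \eqref{eq:dual} twice: with parameter $T$ to the image of $c(s)\,ds$ under $g$, and with parameter $T'$ to $c(s)\,ds$ itself.
\end{proof}

\section{Symbols of one generation}\label{sec:one}

\subsection{The decomposition}
We first describe the building blocks.

\begin{definition}[generation]\label{def:gen}
A function $\Psi_i\in C^\infty(\R)$ is a \emph{symbol of generation} $i$ if it is supported in $\{b_i^{16}\le|s|\le b_i^4\}$, and
\[
|\Psi_i|\le1,\qquad\sum_n\eps_n^6(\Psi_i)^{4/3}\le M_i^{-1/3}.
\]
\end{definition}

In this section $f\in\mathcal S_0$ and symbols $\Psi_i$ of generation $i$ are fixed. We write
\begin{equation}\label{eq:FZ}
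F_i=\Psi_i(d(D))f,\qquad Z_i=E_i|F_i|^2,
\end{equation}
and
\[
V_n=\int2^{-n}(1+2^{-n}|t|)^{-6}\,|U_tf|^2\,dt .
\]
One may think of $V_n$ as the energy of $f$ spread along tubes of length $2^n$.

\begin{lemma}[domination by an average]\label{lem:dom}
There are numbers $c_{i,n}\ge0$ with $\sum_nc_{i,n}^2\le1/M_i$, such that
\[
|F_i|^2\lesssim G_i:=\sum_{n=1}^{17M_i}c_{i,n}V_n .
\]
\end{lemma}

\begin{proof}
Write $\eps_n=\eps_n^6(\Psi_i)$ and $a_n=\Psi_i(2^{-n})$. Fix $\theta\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$, and let $\theta_n(s)=\theta(2^ns)$. Summation by parts gives
\[
\Psi_i=\sum_{n=1}^{17M_i}\Big[(\Psi_i-a_n)(\theta_n-\theta_{n+1})+(a_n-a_{n-1})\theta_n\Big].
\]
The function $\theta_n-\theta_{n+1}$ is supported in $I_n$, and $|a_n-a_{n-1}|\le\eps_n$. So the $n$-th term equals $\psi_n(2^ns)$, where $\psi_n$ is supported in $[-2,2]$ and $\|\psi_n\|_{C^6}\lesssim\eps_n$. Since
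\[
\psi_n(2^nd(D))f=\int2^{-n}\widehat{\psi_n}(2^{-n}t)\,U_tf\,dt,
\]
the Cauchy--Schwarz inequality yields $|F_i|\lesssim\sum\eps_nV_n^{1/2}$. A second application gives
\[
|F_i|^2\lesssim\Big(\sum\eps_n^{4/3}\Big)\sum\eps_n^{2/3}V_n .
\]
We may therefore take $c_{i,n}=M_i^{-1/3}\eps_n^{2/3}$.
\end{proof}

\subsection{Properties of the averages}
In the next proposition the index $l$ plays the role of the band in a Perron tree. At a given frequency $u$, each band $l\ge1$ is used by at most one length $2^n$.

\begin{proposition}\label{prop:bands}
For every bounded $\phi\ge0$ and every integer $M\ge1$,
\[
\frac1M\sum_{n=1}^{17M}\int\phi\,|\widehat{V_n}|^2\lesssim\Q_f(\phi,p_0)+\frac1M\sum_{l=0}^{32M-1}\Q_f(\phi,p_l).
\]
\end{proposition}

\begin{proof}
The function $\widehat{V_n}$ is supported in $\{|u|\le6\}$. Fix such a $u$ with $u_1\ne0$, and put
\[
c(\xi_1)=\int\widehat f(\xi+u)\overline{\widehat f(\xi)}\,d\xi_2,\qquad g(s)=\frac{\gamma(s+u_1)-\gamma(s)}{u_1}.
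\]
Then $\widehat c(z)=A_f(u,(z,0))$, and $g'(s)=\int_0^1\gamma''(s+\tau u_1)\,d\tau$ has modulus $\approx1$ on $[-4,4]$. Moreover
\[
\big(|U_tf|^2\big)^\wedge(u)=e^{2\pi itu_2}\int c(s)\,e^{-2\pi itu_1g(s)}ds .
\]
We use the Cauchy--Schwarz inequality in $t$, and then Lemma \ref{lem:phase} with $T=2^n|u_1|$. This gives
\[
|\widehat{V_n}(u)|^2\lesssim\int\big|\big(|U_tf|^2\big)^\wedge(u)\big|^2P_{2^n}(t)\,dt
\lesssim\int|A_f(u,(z,0))|^2P_{2^l}(z)\,dz,
\]
where
\[
l=l(n,u)=\max\big(0,\;n+\lceil\log_2|u_1|\rceil\big)\le n+3<32M .
\]
As $n$ runs from $1$ to $17M$, the value $l=0$ occurs at most $17M$ times, and every other value occurs at most once. Sum over $n$, integrate against $\phi(u)\,du$, and use \eqref{eq:QA}.
\end{proof}

We deduce that the local energy $Z_i$ exceeds a maximal function only by errors that are square summable over all generations.

\begin{proposition}\label{prop:one}
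There are functions $R_i$ such that
\[
Z_i\lesssim(|f|^2)^*+|R_i|,\qquad\sum_i\|R_i\|_2^2\lesssim\|f\|_4^4 .
\]
\end{proposition}

\begin{proof}
Let $R_i=(E_i-E_{i+1})G_i$. By Lemma \ref{lem:dom},
\[
Z_i\lesssim E_iG_i=E_{i+1}G_i+R_i .
\]
Lemma \ref{lem:local} gives $E_{i+1}|U_tf|^2\lesssim(1+b_{i+1}|t|)^4E_{i+1}|f|^2$. For $n\le17M_i$ we have $2^nb_{i+1}\le1$, and so $E_{i+1}V_n\lesssim(|f|^2)^*$. As $\sum_nc_{i,n}\le\sqrt{17}$, it follows that $E_{i+1}G_i\lesssim(|f|^2)^*$.

Next, $0\le e_i-e_{i+1}\le1$ and $|\widehat{G_i}|^2\le M_i^{-1}\sum_{n\le17M_i}|\widehat{V_n}|^2$. By Plancherel's theorem and Proposition \ref{prop:bands},
\[
\|R_i\|_2^2\lesssim\Q_f(e_i-e_{i+1},p_0)+\int_0^1\Q_f\big(e_i-e_{i+1},\,p_{\lfloor32\tau M_i\rfloor}\big)\,d\tau .
\]
For each fixed $\tau$, the admissible functions $p_{\lfloor32\tau M_i\rfloor}$ are nonincreasing in $i$. Summing over $i$ with Lemma \ref{lem:tel} gives the second assertion.
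\end{proof}

\section{Summation over generations}\label{sec:sum}

We now consider finitely many generations $1\le i\le N$. All constants are independent of $N$. Set
\[
X=\Big\|\sum_{i=1}^NZ_i\Big\|_2 .
\]

\subsection{The square function}
The first estimate uses the fact that earlier generations act locally at the scale of a later one.

\begin{proposition}\label{prop:forward}
With the notation \eqref{eq:FZ}, we have $X\lesssim\|f\|_4^2$.
\end{proposition}

\begin{proof}
Write
\[
X^2=\sum_i\|Z_i\|_2^2+2\sum_k\sum_{i<k}\int Z_kZ_i .
\]
Since $\sum_i\|Z_i\|_2^2\le X^2$, Proposition \ref{prop:one} and \eqref{eq:max} give
\[
\sum_i\|Z_i\|_2^2\lesssim\int(|f|^2)^*\sum_iZ_i+X\Big(\sum_i\|R_i\|_2^2\Big)^{1/2}\lesssim X\|f\|_4^2 .
\]
For $i<k$, two applications of \eqref{eq:EE} give
\[
\int Z_kZ_i=\int|F_k|^2\,E_kE_i|F_i|^2\approx\int Z_k\,E_k|F_i|^2 .
\]
The symbols $\Psi_i$, $i<k$, have disjoint supports and satisfy $|\Psi_i^{(l)}|\le b_{k-1}^{-16l}\le b_k^{-l}$ for $l\le2$. Thus Lemma \ref{lem:local} applies to the vector $(\Psi_i\circ d)_{i<k}$, and
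\[
\sum_{i<k}E_k|F_i|^2\lesssim E_k|f|^2\le(|f|^2)^* .
\]
So the double sum is also $\lesssim X\|f\|_4^2$. As $X$ is finite, the proposition follows.
\end{proof}

\subsection{The reverse inequality}
The second estimate depends only on the location of the spectra.

\begin{proposition}\label{prop:reverse}
Let $F_i\in\mathcal S_0$ have spectrum in $\{b_i^{16}\le|d|\le b_i^4\}$, let $Z_i=E_i|F_i|^2$, and let $F=\sum_{i=1}^NF_i$. Then $\|F\|_4^2\lesssim X$.
\end{proposition}

\begin{proof}
Put $S_i=\sum_{k\ge i}F_k$, so that $S_1=F$ and $S_{N+1}=0$. Since $d$ is Lipschitz and $M_1$ is large,
\begin{equation}\label{eq:sep}
\max_{l=1,2}|\xi_l-\xi_l'|>b_{i+1}
\end{equation}
whenever $\xi$ is in the spectrum of $F_k$, $k\le i$, and $\xi'$ is in that of $S_{i+1}$. In particular $E_i\big(S_i\,\overline{(F-S_i)}\big)=0$. Writing $H=(|F|^2)^*$, we obtain
\begin{equation}\label{eq:H}
E_i|S_i|^2\le H,\qquad E_i|S_{i+1}|^2\le2H+2Z_i .
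\end{equation}
We also note that, by \eqref{eq:max},
\begin{equation}\label{eq:Y}
Y:=\sum_i\int Z_i(H+Z_i)\lesssim X\|F\|_4^2+X^2 .
\end{equation}

\noindent\textbf{Step 1}. Fix an even function $\kappa\in C_c^\infty((-\frac12,\frac12)^2)$ with $0\le\kappa\le1$, equal to $1$ near the origin. Let $\kappa_i(u)=\kappa(u/b_i)$ and $\chi_i=\kappa_i^2$. We claim that if $G\in\mathcal S_0$ has spectrum in $\{|d|\le b_i^4\}$, then
\begin{equation}\label{eq:L4}
\|G\|_4^4=\Q_G(\chi_i,2-\chi_i).
\end{equation}
Indeed, suppose that $\xi$, $\xi+u$, $\xi+v$, $\xi+u+v$ lie in the spectrum of $G$. The alternating sum of the four values of $d$ gives
\[
|u_1v_1|\le\Big|\int_0^{u_1}\!\!\int_0^{v_1}\gamma''(\xi_1+s+s')\,ds\,ds'\Big|\le4b_i^4 .
\]
Also $|u_2|\lesssim|u_1|+b_i^4$, and likewise for $v$. Hence $\min(|u|,|v|)\lesssim b_i^2$, and so $(1-\chi_i(u))(1-\chi_i(v))=0$. Thus $\Q_G(1-\chi_i,1-\chi_i)=0$, which by symmetry is \eqref{eq:L4}.

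\smallskip
\noindent\textbf{Step 2}. We have $2-\chi_i=\widehat{\mu_i}$ for the even real measure $\mu_i=2\delta_0-\chi_i^\vee\,dt$, which satisfies
\begin{equation}\label{eq:mu}
|\mu_i|\lesssim\delta_0+w_i\,dt,\qquad\int(1+b_i|t|)^4\,d|\mu_i|(t)\lesssim1 .
\end{equation}
Expand $A_{S_i}=A_{S_{i+1}}+A_{F_i}+C_i$, where $C_i(\cdot,t)$ is the Fourier transform of
\[
F_i\,\overline{S_{i+1}(\cdot+t)}+S_{i+1}\,\overline{F_i(\cdot+t)} .
\]
By \eqref{eq:L4} and \eqref{eq:QA}, applied to $S_i$ and to $S_{i+1}$,
\begin{equation}\label{eq:diff}
\|S_i\|_4^4-\|S_{i+1}\|_4^4=\iint\chi_i\Big(2\operatorname{Re}\big[(A_{F_i}+C_i)\overline{A_{S_i}}\big]-|A_{F_i}+C_i|^2\Big)du\,d\mu_i(t).
\end{equation}
Since $|\kappa_i^\vee|\lesssim w_i$, the Cauchy--Schwarz inequality and \eqref{eq:shift} show that, for any $g,h\in\mathcal S_0$,
\[
\big|\kappa_i(D)\big(g\,\overline{h(\cdot+t)}\big)\big|\lesssim(1+b_i|t|)^2\,(E_i|g|^2)^{1/2}(E_i|h|^2)^{1/2}.
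\]
Together with \eqref{eq:H} and Plancherel's theorem, this gives
\begin{equation}\label{eq:easy}
\int\chi_i\big(|A_{F_i}|^2+|C_i|^2\big)du+\Big|\int\chi_iA_{F_i}\overline{A_{S_i}}\,du\Big|
\lesssim(1+b_i|t|)^4\int Z_i(H+Z_i).
\end{equation}

This controls every term of \eqref{eq:diff} except $C_i\overline{A_{S_i}}$. By \eqref{eq:sep}, $e_{i+1}$ vanishes on the support of $C_i(\cdot,t)$. As $\chi_i\le16e_i$, we have $\chi_i\le16(e_i-e_{i+1})$ there. Now sum \eqref{eq:diff} over $i$, and apply the Cauchy--Schwarz inequality in $(i,u,t)$ to the remaining term. By \eqref{eq:easy}, \eqref{eq:mu} and \eqref{eq:QA}, the result is
\begin{equation}\label{eq:YJ}
\|F\|_4^4\lesssim Y+Y^{1/2}J^{1/2},
\end{equation}
where
\[
J=\sum_i\Big(\Q_{S_i}(e_i-e_{i+1},1)+\Q_{S_i}(e_i-e_{i+1},e_i)\Big).
\]

\noindent\textbf{Step 3}. To bound $J$, we show that dropping a generation decreases both forms at the next scale:
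\begin{equation}\label{eq:mono}
\Q_{S_{i+1}}(e_{i+1},\chi)\le\Q_{S_i}(e_{i+1},\chi)\qquad\text{for }\chi=1\text{ and }\chi=e_{i+1}.
\end{equation}
For $\chi=1$, the cross terms in $|S_i|^2$ do not contribute, by \eqref{eq:sep}. So the right side equals $\int g\,E_{i+1}g$ with $g=|F_i|^2+|S_{i+1}|^2$, and the left side is the same expression with $g=|S_{i+1}|^2$. The inequality follows from $w_{i+1}\ge0$.

For $\chi=e_{i+1}$, \eqref{eq:sep} shows that the four frequencies in the definition of $\Q_{S_i}$ lie either all in the spectrum of $F_i$, or all in that of $S_{i+1}$. The two sides of \eqref{eq:mono} therefore differ by $\Q_{F_i}(e_{i+1},e_{i+1})\ge0$.

By \eqref{eq:tel} and \eqref{eq:mono}, the $i$-th term of $J$ is at most $W_i-W_{i+1}$, where
\[
W_i=\Q_{S_i}(e_i,1)+\Q_{S_i}(e_i,e_i)\ge0 .
\]
Hence $J\le W_1\le2\|F\|_4^4$. Inserting this in \eqref{eq:YJ} gives $\|F\|_4^4\lesssim Y$, and then \eqref{eq:Y} gives $\|F\|_4^2\lesssim X$.
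\end{proof}

\section{Boundedness of $\Psi(|\xi|-1)$}\label{sec:suff}

Theorem A and Theorem B\,$(i)$ are consequences of the following multiplier theorem.

\begin{theorem}\label{thm:suff}
Let $\Psi\in C^\infty(\R\setminus\{0\})$ be supported in $[-\frac12,\frac12]$. Then
\[
\|\Psi(|\xi|-1)\|_{M_p}\lesssim[\Psi]_{10},\qquad 4/3\le p\le4 .
\]
\end{theorem}

We begin with the version in which $|\xi|-1$ is replaced by $d(\xi)$.

\begin{lemma}\label{lem:graph}
If $\Psi\in C^\infty(\R\setminus\{0\})$ is supported in $[-1,1]$, then
\[
\|\Psi(d(D))f\|_4\lesssim[\Psi]_6\,\|f\|_4,\qquad f\in\mathcal S_0 .
\]
\end{lemma}

\begin{proof}
Assume $[\Psi]_6\le1$. Choose $\rho\in C_c^\infty(-1,1)$ with $\sum_{j\in\mathbb Z}\rho(\cdot-j)=1$. Fix a large integer $j_0$, and for $j\ge j_0$ let
\[
\rho_j(s)=\rho\big(\log_2\log_2(1/|s|)-j\big),
\]
extended by zero to $|s|\geq1$. The function $\Psi\cdot(1-\sum_{j\geq j_0}\rho_j)$ is bounded in $C^6$, so it acts on $\mathcal S_0$ by convolution with a kernel of bounded $L^1$ norm.

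Each $\rho_j$ is even and satisfies $|s^k\rho_j^{(k)}|\lesssim2^{-j}$ for $1\le k\le6$. Hence
\[
\eps_n^6(\Psi\rho_j)\lesssim\eps_n^6(\Psi)+2^{-j},
\]
and the left side vanishes unless $2^{j-1}-1\le n\le2^{j+1}+1$. With $M=2^{j-3}$, it follows that $\sum_n\eps_n^6(\Psi\rho_j)^{4/3}\lesssim M^{-1/3}$, and $\Psi\rho_j$ is supported in $\{2^{-16M}\le|s|\le2^{-4M}\}$.

Split the indices $j\ge j_0$ into five residue classes modulo $5$. Within one class $M$ grows by the factor $32$ at each step, so after division by a constant the functions $\Psi\rho_j$ are symbols of consecutive generations. By Propositions \ref{prop:forward} and \ref{prop:reverse}, the partial sums of $\sum_j(\Psi\rho_j)(d(D))f$ have $L^4$ norm $\lesssim\|f\|_4$. They converge in $L^2$, and Fatou's lemma finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:suff}]
By duality and interpolation we may take $p=4$. Away from the unit circle the symbol is compactly supported and its $C^{10}$ norm is $\lesssim[\Psi]_{10}$. By a partition of unity and rotation, it is therefore enough to bound $\eta(\xi)\Psi(|\xi|-1)$, where $\eta$ is smooth and supported in a small disc around $(0,1)$. On this disc,
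\[
|\xi|-1=a(\xi)\,d(\xi),\qquad a(\xi)=\frac{\xi_2+\gamma(\xi_1)}{|\xi|+1}\in\Big[\frac34,\frac43\Big].
\]
Fix $\zeta\in C_c^\infty(\frac12,2)$ equal to $1$ on $[\frac34,\frac43]$, and expand $\tau\mapsto\zeta(\tau)\Psi(\tau s)$ in a Fourier series on $[0,2\pi]$. For $d(\xi)\ne0$ we get
\[
\eta(\xi)\Psi(|\xi|-1)=\sum_{l\in\mathbb Z}\eta(\xi)e^{ila(\xi)}\,\Psi^{[l]}(d(\xi)),
\]
where
\[
\Psi^{[l]}(s)=\frac1{2\pi}\int\zeta(\tau)\Psi(\tau s)e^{-il\tau}d\tau .
\]
Integrating by parts four times in $\tau$, we find
\[
\eps_n^6(\Psi^{[l]})\lesssim(1+|l|)^{-4}\sum_{|n'-n|\le1}\eps_{n'}^{10}(\Psi),\qquad
\sup|\Psi^{[l]}|\lesssim(1+|l|)^{-4}[\Psi]_{10}.
\]
Since $\eps_0^{10}(\Psi)=0$, this gives $[\Psi^{[l]}]_6\lesssim(1+|l|)^{-4}[\Psi]_{10}$. The multiplier $\eta e^{ila}$ maps Schwartz functions into $\mathcal S_0$, and its kernel has $L^1$ norm $\lesssim\|\eta e^{ila}\|_{H^2}\lesssim(1+|l|)^2$. It remains to apply Lemma \ref{lem:graph} to each term and sum over $l$.
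\end{proof}

\begin{proof}[Proof of Theorem B\,$(i)$ and Theorem A]
For $\alpha\le1$, the function $\Psi_\alpha$ is bounded, is even near $0$, and satisfies $|s^k\Psi_\alpha^{(k)}(s)|\lesssim1/\log(1/|s|)$ for $1\le k\le10$. So $\eps_n^{10}(\Psi_\alpha)\lesssim1/n$, and Theorem \ref{thm:suff} gives Theorem B\,$(i)$.

Let $r_1,r_2,\dots$ enumerate the positive rationals, set $\Psi_1(0)=0$, and define
\[
m(r)=\sum_{k\ge1}2^{-k}\,\Psi_1(r/r_k-1).
\]
Multiplier norms are invariant under dilation, so $m(|\xi|)$ is a multiplier of $L^p$ for $4/3\le p\le4$. By uniform convergence, the sum of all terms but the $k$-th is continuous at $r_k$. The essential range of the $k$-th term on any neighborhood of $r_k$ contains the circle of radius $2^{-k}$ about $0$. Hence $m$ cannot be made continuous at $r_k$ by a change on a null set, and Theorem A follows.
\end{proof}

\begin{remark}
For $0<\lambda\le1$ we have $\eps_n^{10}(\eta_0|s|^\lambda)\lesssim\lambda2^{-\lambda n}\lesssim1/n$ once $n$ is larger than a constant depending on $\eta_0$. Thus the two-sided Bochner--Riesz symbols $\eta_0(|\xi|-1)\,||\xi|-1|^\lambda$ are bounded in $M_4$ uniformly as $\lambda\to0$. By \cite{F71}, the one-sided symbols are not.
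\end{remark}

\section{Sharpness of the rate of oscillation}\label{sec:nec}

We now prove the matching necessary condition. It holds for all radial multipliers of $L^4$, and is obtained by testing on radially focusing waves.

\begin{theorem}\label{thm:nec}
Let $\|m(|\xi|)\|_{M_4}\le1$. For $n\ge2$, let $\vartheta_n$ be supported in $[-1,1]$, with $\|\vartheta_n\|_{C^2}\le1$ and $\int\vartheta_n=0$. Set
\[
\sigma_n=\int m(1+2^{-n}s)\,\vartheta_n(s)\,ds .
\]
Then $\sum_{n\ge N}|\sigma_n|^{4/3}\lesssim N^{-1/3}$ for all $N\ge2$.
\end{theorem}

\begin{proof}
Write $\langle x\rangle=1+|x|$. Recall that the Bessel function $J_0$ has the form $J_0(y)=\operatorname{Re}(e^{iy}a(y))$ for $y\ge0$, with $|a^{(k)}(y)|\lesssim_k(1+y)^{-1/2-k}$ (see \cite[Ch.\,VIII]{St}). Let $\vartheta$ be supported in $[-2,2]$ with $\|\vartheta\|_{C^2}\lesssim1$, and let $n\ge2$. Two integrations by parts give
\begin{equation}\label{eq:bessel}
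\Big|\int2^n\vartheta(2^n(r-1))\,J_0(2\pi r|x|)\,dr\Big|\lesssim\langle x\rangle^{-1/2}\min\big(1,(2^{-n}\langle x\rangle)^{-2}\big).
\end{equation}
If $\int\vartheta=0$, we may subtract $J_0(2\pi|x|)$ under the integral. The left side is then also $\lesssim\langle x\rangle^{-1/2}\,2^{-n}\langle x\rangle$.

Let $\theta$ be as in the proof of Lemma \ref{lem:dom}, and let $(a_n)_{n\ge N}$ be finitely supported. Define
\[
\widehat h(\xi)=\sum_{k=2}^N\theta\big(2^k(|\xi|-1)\big),\qquad
\widehat g(\xi)=\frac1{|\xi|}\sum_{n\ge N}a_n2^n\vartheta_n\big(2^n(|\xi|-1)\big).
\]
By \eqref{eq:bessel}, $|h(x)|\lesssim\langle x\rangle^{-3/2}\min(1,2^N/\langle x\rangle)$, so that $\|h\|_{4/3}\lesssim N^{3/4}$. Where $\langle x\rangle\approx2^l$, the two bounds above give
\[
|g(x)|\lesssim2^{-l/2}\sum_n|a_n|\,2^{-|n-l|},
\]
so that $\|g\|_4\lesssim\|(a_n)\|_{\ell^4}$. Since $\widehat h=N-1$ on the support of $\widehat g$, we obtain
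\[
2\pi(N-1)\Big|\sum_{n\ge N}a_n\sigma_n\Big|=\Big|\int m(|\xi|)\,\widehat g\,\widehat h\,d\xi\Big|
\le\|g\|_4\|h\|_{4/3}\lesssim N^{3/4}\|(a_n)\|_{\ell^4}.
\]
The theorem follows by duality.
\end{proof}

\begin{proof}[Proof of Theorem B\,$(ii)$]
Take all $\vartheta_n$ equal to one real function $\vartheta$ supported in $[\frac12,1]$, with $\|\vartheta\|_{C^2}\le1$, $\int\vartheta=0$ and $\int\vartheta(s)\log s\,ds\ne0$. Let $L(y)=(\log y)^\alpha$ and $y_n=n\log2$. Uniformly for $s\in[\frac12,1]$,
\[
\Psi_\alpha(2^{-n}s)=e^{iL(y_n)}\Big(1-iL'(y_n)\log s+o\big(L'(y_n)\big)\Big),\qquad n\to\infty .
\]
For $m(r)=\Psi_\alpha(r-1)$ and large $n$, it follows that $|\sigma_n|\approx(\log n)^{\alpha-1}/n$. If $\alpha>1$, then $N^{1/3}\sum_{n\ge N}|\sigma_n|^{4/3}\to\infty$. By Theorem \ref{thm:nec}, $m(|\xi|)$ is not a multiplier of $L^4$.
\end{proof}

\begin{remark}
Theorems \ref{thm:suff} and \ref{thm:nec} also show that the one-sided symbol
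\[
\Psi(s)=\eta_0(s)\,\mathbf 1_{\{s<0\}}\,\big(\log(1/|s|)\big)^{-\lambda},\qquad\lambda\geq0,
\]
gives a multiplier of $L^4(\R^2)$ exactly when $\lambda\ge1$ (compare \cite{Se}). Indeed $\eps_n^{10}(\Psi)\lesssim n^{-\lambda}$, while $|\sigma_n|\gtrsim n^{-\lambda}$ for large $n$ if $\vartheta$ is odd, nonzero, and nonnegative on $[0,1]$.
\end{remark}

\begin{remark}
Our proof uses the exponent $4$ and the dimension $2$ in an essential way, through \eqref{eq:L4}. It does not answer the following questions.

\noindent$(i)$ If $2<p<4$, is $\Psi_\alpha(|\xi|-1)$ a multiplier of $L^p(\R^2)$ for some $\alpha>1$?

\noindent$(ii)$ Does Theorem A have an analogue in $\R^n$, $n\ge3$, for some $p\ne2$? By \cite{dlS}, this would imply a form of the Kakeya conjecture in $\R^n$.

\noindent$(iii)$ Does it have an analogue for the spherical Schur multipliers that occur in \cite{LdlS} and \cite{dlS}?
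\end{remark}

\end{document}
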